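# Inertial manifolds on the circle from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica recently proved that the prepared equation $u_t-u_{xx}+u=F(x,u,u_x)$ on the circle has inertial manifolds parametrized by nodal values. We give a shorter and more elementary proof. The theorem is reduced to one inequality for linear equations, which is proved by applying the weak maximum principle to determinants of solutions. The proof needs only that $F$ is bounded and Lipschitz, and it gives an explicit dimension and an explicit tracking rate.

## 1. Introduction

We consider real-valued solutions of

$$u_t-u_{xx}+u=F(x,u,u_x),\qquad x\in\mathbb T=\mathbb R/\mathbb Z. \tag{1}$$

This is the form taken by $u_t-u_{xx}+f(x,u,u_x)=0$ after a pointwise cutoff in $(u,u_x)$.

### Previous results

Inertial manifolds were introduced by Foias, Sell and Temam [6]. The usual spectral gap condition fails in general for (1), because $F$ depends on $u_x$. Vukadinović [16] treated Burgers-type equations by the Cole–Hopf transform. Kostianko and Zelik [11] treated scalar periodic equations that are affine in $u_x$, and general gradient dependence in an enlarged phase space. The general theorem in the original phase space is due to Kukavica [13, Theorem 2.1]. His is the only previous proof of it that we know.

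### The theorem

Let $F:\mathbb T\times\mathbb R^2\to\mathbb R$ be Borel measurable and satisfy

$$|F|\le K_0,\qquad |F(x,u,p)-F(x,u',p')|\le K_1|u-u'|+K_2|p-p'|. \tag{2}$$

Put $K=1+K_0+K_1+K_2$. For odd $n\ge3$, let $E_n$ be the space of trigonometric polynomials of degree at most $(n-1)/2$. Let $P_n$ be the orthogonal projection onto $E_n$, and let $Q_n=I-P_n$. Set

$$\xi_i=\frac{i-1}{n},\qquad \psi u=(u(\xi_1),\dots,u(\xi_n)),\qquad \theta_n=(\psi|_{E_n})^{-1},\qquad \gamma=\frac n2-K.$$

Throughout, $C$ and $c$ denote positive constants that depend only on $K$ and $n$.

**Theorem 1.** *Under (2), equation (1) generates a global continuous semigroup $S(t)$ on $H^1=H^1(\mathbb T)$, which has a global attractor $\mathcal A$. Let $n\ge 2K+1$ be odd, so that $\gamma\ge1/2$. Then there is a map $\phi:\mathbb R^n\to H^1$ with the following properties.*

1. *The set $\mathcal M=\phi(\mathbb R^n)$ satisfies $S(t)\mathcal M=\mathcal M$ for all $t\ge0$.*
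2. *The map $\phi$ is globally Lipschitz and $\psi\phi=\mathrm{id}$. The set $\mathcal M$ is a closed Lipschitz graph over $E_n$ with respect to the projection $\theta_n\psi$, whose kernel is $\ker\psi$.*
3. *There is $L=L(K,n)$ such that, for all $y,z\in\mathbb R^n$,*
$$\|\phi(y)-\phi(z)\|_{H^1}\le L|y-z|,\qquad |y-z|\le L\|\phi(y)-\phi(z)\|_{L^2}.$$
4. *$\mathcal A\subseteq\mathcal M$.*
5. *For each $u_0\in H^1$ there is $w_0\in\mathcal M$ such that*
$$\|S(t)u_0-S(t)w_0\|_{H^1}\le Ce^{-\gamma t}\big(\|Q_nu_0\|_{H^1}+C_F\big),\qquad t\ge0,$$
*where $C_F$ depends only on $K$.*

This contains [13, Theorem 2.1], with the same $K$. There $F$ is assumed to be smooth, to have bounded derivatives of all orders, and to vanish for large $|u|$. The threshold $n_0(K)$ there is not explicit, the stated rate is $1/2$, and $L$ depends on $F$.

### What is new

The main contribution is a simpler proof. The proof in [13] uses:

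- Angenent's zero-number theorem [1] in a version for bounded coefficients, and backward uniqueness;
- three arguments by compactness and contradiction;
- a sublevel estimate of Turán–Nazarov type;
- a bound on Dirichlet quotients, proved separately in four time regimes, the last of which needs higher regularity, a gauge transformation and spectral gaps.

We use none of these. The theorem follows in about a page from the linear estimate below. By a *strong solution* on $[0,T]$ we mean one in $C([0,T];H^1)\cap L^2(0,T;H^2)$ with time derivative in $L^2(0,T;L^2)$.

**Proposition 2.** *Let $n\ge3$ be odd, and let $v$ be a strong solution on $[0,T]$ of*

$$v_t=v_{xx}+a(x,t)v_x+b(x,t)v,\qquad \|a\|_\infty+\|b\|_\infty\le K. \tag{3}$$

*Then, for $0\le t\le T$,*

$$\|v(t)\|_{H^1}\le Ce^{C(T-t)}|\psi v(T)|+Ce^{-\gamma t}\|Q_nv(0)\|_{H^1}. \tag{4}$$

The idea is as follows. The determinant of $n$ solutions of (3) solves a parabolic equation in $n$ variables. If the initial data form a basis of $E_n$, it has one sign on a convex domain and vanishes on the boundary. We show that this determinant dominates every other determinant of $n$ solutions, and that it is $O(e^{-n\gamma t})$. Cramer's rule then gives (4).

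We quote only textbook facts: well-posedness of parabolic equations and the weak maximum principle [5, 8], the standard criterion for a global attractor [15], and Brouwer's fixed point theorem.

### Credit for the ideas

The nodal parametrization and the matching of nodal values at a terminal time, including the tracking argument in Section 2, come from [13].

Positivity of determinants for one-dimensional diffusions goes back to Karlin and McGregor [10]. It also underlies Gelfand's approach to Sturm's theorem [2] and the work of Mallet-Paret and Nussbaum on delay equations [14]. Lemma 5 is a simple relative of known Harnack and exponential separation estimates [4, 9]; for separation results based on zero numbers, see [3]. The barrier in Lemma 4 is of Krylov–Safonov type [12]. The use of a dominant minor is the maximal-volume principle of matrix approximation [7]. No result of these papers is used below.

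## 2. Proposition 2 implies Theorem 1

**The semigroup.** The map $u\mapsto F(\cdot,u,u_x)$ is globally Lipschitz from $H^1$ to $L^2$. Hence (1) generates a global continuous semigroup on $H^1$ [8, Chapter 3]. Its trajectories are strong solutions, since the forcing is bounded in $L^2$.

Let $A=1-\partial_{xx}$ and write $S(t)u_0=e^{-tA}u_0+R_t(u_0)$. Duhamel's formula and the bound $\|A^{3/4}e^{-\tau A}\|_{L^2\to L^2}\le\tau^{-3/4}e^{-\tau/2}$ give

$$\|R_t(u_0)\|_{H^1}\le\|A^{3/4}R_t(u_0)\|_{L^2}\le C_F:=K\int_0^\infty\tau^{-3/4}e^{-\tau/2}\,d\tau. \tag{5}$$

Thus $S(t)$ is the sum of a part that tends to zero uniformly on bounded sets and a part with values in a fixed compact subset of $H^1$. Such a semigroup has a compact invariant global attractor $\mathcal A$ [15, Theorem I.1.1]. By (5), we also have

$$\|Q_nS(t)u_0\|_{H^1}\le e^{-t}\|Q_nu_0\|_{H^1}+C_F. \tag{6}$$

The difference $v=u-\tilde u$ of two solutions satisfies (3) with

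$$a=\frac{F(x,u,u_x)-F(x,u,\tilde u_x)}{v_x},\qquad b=-1+\frac{F(x,u,\tilde u_x)-F(x,\tilde u,\tilde u_x)}{v},$$

where $0/0$ is read as $0$. So (4) applies to $v$ on any time interval.

**The manifold.** Call a solution $u:\mathbb R\to H^1$ of (1) *admissible* if $\sup_{t\in\mathbb R}\|Q_nu(t)\|_{H^1}<\infty$. Applying (6) from an initial time tending to $-\infty$ shows that this supremum is at most $C_F$. Define

$$\mathcal M=\{u(0): u\text{ is admissible}\}.$$

Time translates of admissible solutions are admissible, so $S(t)\mathcal M=\mathcal M$. Each point of $\mathcal A$ lies on a bounded solution defined on $\mathbb R$, so $\mathcal A\subseteq\mathcal M$.

**The map $\psi$ is injective on $\mathcal M$.** Apply (4) to the difference of two admissible solutions on $[-T,0]$, at the terminal time, and let $T\to\infty$. This gives

$$\|w-\tilde w\|_{H^1}\le C|\psi w-\psi\tilde w|,\qquad w,\tilde w\in\mathcal M. \tag{7}$$

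**The map $\psi$ sends $\mathcal M$ onto $\mathbb R^n$.** Fix $y\in\mathbb R^n$ and $k\in\mathbb N$. The map

$$E_n\to E_n,\qquad p\mapsto e^{kA}\theta_n\big(y-\psi R_k(p)\big),$$

is continuous and has bounded range by (5). By Brouwer's theorem it has a fixed point $p_k$, and then $\psi S(k)p_k=y$.

The solution $u_k(t)=S(t+k)p_k$, $t\ge-k$, satisfies $\psi u_k(0)=y$ and $\|Q_nu_k(t)\|_{H^1}\le C_F$. For $l\ge k$, estimate (4) on $[-k,0]$ gives

$$\|u_l(t)-u_k(t)\|_{H^1}\le CC_Fe^{-\gamma(t+k)},\qquad -k\le t\le0.$$

Hence $u_k(t)$ converges in $H^1$ for every $t\le0$. By continuity of the semigroup, it converges for every real $t$, and the limit $u$ is a solution. This solution is admissible and $\psi u(0)=y$.

**Properties 1–4.** Let $\phi=(\psi|_{\mathcal M})^{-1}$. Properties 1 and 4 were shown above, and (7) is the first inequality in property 3. For the second, let $v=\phi(y)-\phi(z)$. Then

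$$|y-z|^2\le n\|v\|_\infty^2\le 3n\|v\|_{L^2}\|v\|_{H^1}\le C\|v\|_{L^2}|y-z|.$$

The set $\mathcal M=\{w\in H^1:w=\phi(\psi w)\}$ is closed. It is the graph of the Lipschitz map $p\mapsto\phi(\psi p)-p$ from $E_n$ to $\ker\psi$. This proves property 2.

**Property 5.** By invariance, for each $k\in\mathbb N$ there is $w_k\in\mathcal M$ with $S(k)w_k=\phi(\psi S(k)u_0)$. By (4),

$$\|S(t)u_0-S(t)w_k\|_{H^1}\le Ce^{-\gamma t}\big(\|Q_nu_0\|_{H^1}+C_F\big),\qquad 0\le t\le k.$$

Taking $t=0$ shows that $\psi w_k$ is bounded in $\mathbb R^n$. So a subsequence of $w_k=\phi(\psi w_k)$ converges in $H^1$ to some $w_0\in\mathcal M$. Passing to the limit for each fixed $t$ proves property 5. ∎

## 3. Determinants of solutions

In this section $a$ and $b$ are smooth on $\mathbb T\times[0,\infty)$ and satisfy the bound in (3). No constant depends on their derivatives.

### The equation in $n$ variables

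For $x=(x_1,\dots,x_n)\in\mathbb T^n$, consider

$$W_t=\mathcal LW:=\sum_{i=1}^n\big(\partial_i^2W+a(x_i,t)\,\partial_iW+b(x_i,t)\,W\big). \tag{8}$$

Continuous data at a time $s\ge0$ determine a unique classical solution, which is smooth for $t>s$. It satisfies

$$\|W(t)\|_\infty\le e^{nK(t-s)}\|W(s)\|_\infty,\qquad \|\nabla W(s+1)\|_\infty\le C\|W(s)\|_\infty. \tag{9}$$

The first bound is the maximum principle. For the second, take $0<\tau\le1/2$ and put

$$G=\sup_{0<\sigma\le\tau}\sigma^{1/2}\|\nabla W(s+1-\tau+\sigma)\|_\infty<\infty.$$

Duhamel's formula and the heat kernel bound $\|\nabla e^{\sigma\Delta}f\|_\infty\le C\sigma^{-1/2}\|f\|_\infty$ give $G\le C\|W(s)\|_\infty+C\tau^{1/2}G$. It remains to choose $\tau=\tau(K,n)$ small. The same argument proves (9) for solutions of (3).

Call $W$ *antisymmetric* if it changes sign whenever two space variables are exchanged. If $v_1,\dots,v_n$ solve (3), then the product $v_1(x_1,t)\cdots v_n(x_n,t)$ solves (8). Hence

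$$[v_1,\dots,v_n](x,t):=\det\big(v_j(x_i,t)\big)_{i,j=1}^n$$

is an antisymmetric solution of (8).

Regard functions on $\mathbb T^n$ as periodic functions on $\mathbb R^n$, and consider the convex open set

$$\Omega=\{x\in\mathbb R^n: x_1<x_2<\dots<x_n<x_1+1\}.$$

An antisymmetric $W$ vanishes on $\partial\Omega$, where two coordinates agree modulo $1$. Sorting the coordinates shows that $\|W(t)\|_\infty=\max_{\overline\Omega}|W(\cdot,t)|$. The set $\overline\Omega$ is compact modulo translation by $(1,\dots,1)$. So the weak maximum principle applies on $\overline\Omega$ to functions invariant under this translation.

Let $e_1,\dots,e_n$ be the solutions of (3) whose initial values are the standard trigonometric basis of $E_n$, and put

$$D=[e_1,\dots,e_n].$$

A nonzero element of $E_n$ has at most $n-1$ zeros on $\mathbb T$. Therefore $D(\cdot,0)$ has no zero in $\Omega$. After changing the sign of $e_1$ if necessary, $D(\cdot,0)>0$ in $\Omega$. By the maximum principle,

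$$D\ge0\quad\text{on }\overline\Omega\times[0,\infty).$$

### Two barriers

**Lemma 3.** *For $t\ge0$, we have $\|D(t)\|_\infty\le Ce^{-n\gamma t}$.*

*Proof.* On $\overline\Omega$, define the gaps $g_i=x_{i+1}-x_i$ for $1\le i<n$, and $g_0=g_n=x_1+1-x_n$. They are nonnegative and $g_1+\dots+g_n=1$. Let $\chi=-\frac n4\sum_{i=1}^ng_i^2$, so that $-n/4\le\chi\le0$. Then $\partial_i\chi=\frac n2(g_i-g_{i-1})$, and hence

$$\Delta\chi=-n^2,\qquad \sum_{i=1}^n|\partial_i\chi|\le n,\qquad |\nabla\chi|^2\le\frac n2\sum_{i=1}^n|\partial_i\chi|\le\frac{n^2}2.$$

It follows that

$$\mathcal Le^\chi\le\Big(-\frac{n^2}2+n\|a\|_\infty+n\|b\|_\infty\Big)e^\chi\le-n\gamma\, e^\chi.$$

So $e^{\chi-n\gamma t}$ is a positive supersolution, and $0\le D\le e^{n/4}\|D(0)\|_\infty\,e^{\chi-n\gamma t}$ on $\overline\Omega$. ∎

Write $B(y,r)$ for an open ball in $\mathbb R^n$, and set

$$\Omega_r=\{y:B(y,r)\subseteq\Omega\},\qquad \beta_r(x)=\big(1-|x|^2/r^2\big)_+^2.$$

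The set $\Omega_r$ is convex.

**Lemma 4.** *For each $0<r\le1$ there is $\mu_r=\mu(K,n,r)>0$ with the following property. Suppose that $y\in\Omega_r$, $\kappa\ge0$, and $D(\cdot,s)\ge\kappa\beta_r(\cdot-y)$ on $\Omega$. Then*

*(i) $D(\cdot,t)\ge\kappa e^{-\mu_r(t-s)}\beta_r(\cdot-y)$ on $\Omega$ for all $t\ge s$;*

*(ii) $D(\cdot,s+1)\ge\kappa e^{-\mu_r}$ on $\Omega_r$.*

*Proof.* Let $V\in[-2,2]^n$, and put

$$h=1-r^{-2}|x-y-(t-s)V|^2,\qquad Z=e^{-\mu(t-s)}h^2.$$

Where $h\ge0$, we have $\Delta(h^2)=r^{-2}\big(8-(8+4n)h\big)$ and $|\nabla(h^2)|\le4h/r$. Also $\partial_t(h^2)=-V\cdot\nabla(h^2)$. Therefore, for some $C_1=C_1(K,n)$,

$$e^{\mu(t-s)}(\mathcal LZ-Z_t)\ge\mu h^2+r^{-2}(8-C_1h).$$

The right side is positive for $\mu=\mu_r:=C_1^2r^{-2}$.

So $Z$ is a subsolution on the moving ball $B(y+(t-s)V,r)$ and vanishes on its boundary. As long as this ball stays in $\Omega$, we have $D\ge0$ on its boundary, and the maximum principle gives $D\ge\kappa Z$ in the ball. Taking $V=0$ proves (i).

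For (ii), let $y'\in\Omega_r$. After adding an integer multiple of $(1,\dots,1)$ to $y'$, we may assume $|y_1'-y_1|\le1$. Then $V=y'-y$ lies in $[-2,2]^n$. By convexity, the moving ball stays in $\Omega$ for $s\le t\le s+1$. Evaluate $D\ge\kappa Z$ at $(y',s+1)$. ∎

### The determinant $D$ dominates all others

Let $\xi=(\xi_1,\dots,\xi_n)$ and $\rho=1/(4n)$. Then $B(\xi,2\rho)\subseteq\Omega$, so $B(\xi,\rho)\subseteq\Omega_r$ whenever $r\le\rho$.

Let $m(t)$ be the largest number such that $D(\cdot,t)\ge m(t)\beta_\rho(\cdot-\xi)$ on $\Omega$. The number $m(0)$ is positive and depends only on $n$. With $\Lambda=\mu_\rho$, the definition and Lemma 4(i) give

$$m(t)\le D(\xi,t),\qquad m(t)\ge e^{-\Lambda(t-s)}m(s)>0\qquad(0\le s\le t). \tag{10}$$

**Lemma 5.** *For $0\le s\le t$, every antisymmetric solution $W$ of (8) on $[s,\infty)$ satisfies*

$$\frac{\|W(t)\|_\infty}{m(t)}\le C\,\frac{\|W(s)\|_\infty}{m(s)}.$$

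*Proof.* **Step 1.** We first prove that

$$\|D(t)\|_\infty\le Cm(t),\qquad t\ge0. \tag{11}$$

Let $\omega(t)=\|D(t)\|_\infty/m(t)$. By (9) and (10), $\omega\le C$ on $[0,2]$. So it suffices to show that $\omega(t+2)\le\max\{\omega(t),C\}$ for all $t\ge0$.

Suppose that $\omega(t+2)>\omega(t)$, and let $M=\|D(t+1)\|_\infty$. By (10) and (9),

$$\|D(t)\|_\infty\le e^{2\Lambda}\|D(t+2)\|_\infty\le CM,\qquad\text{hence}\qquad\|\nabla D(t+1)\|_\infty\le CM.$$

Choose $y\in\Omega$ with $D(y,t+1)=M$. Then $D(\cdot,t+1)\ge M/2$ on $B(y,r)$, for some $r=r(K,n)\le\rho$. This ball cannot meet $\partial\Omega$, where $D$ vanishes, so $y\in\Omega_r$. Lemma 4(ii) gives $D(\cdot,t+2)\ge cM$ on $\Omega_r\supseteq B(\xi,\rho)$. Thus

$$m(t+2)\ge cM\ge c\,e^{-nK}\|D(t+2)\|_\infty,$$

which proves (11).

**Step 2.** Fix $t$. For $0\le s\le t$, let $N(s)$ be the supremum of $\|W(t)\|_\infty$ over all antisymmetric solutions on $[s,\infty)$ with $\|W(s)\|_\infty\le m(s)$. We must show that $N(s)\le Cm(t)$. For $s\ge t-1$ this follows from (9) and (10). It is therefore enough to prove

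$$N(s)\le Cm(t)+\tfrac12N(s+1),\qquad 0\le s\le t-1, \tag{12}$$

and to iterate this inequality.

Let $\|W(s)\|_\infty\le m(s)$. By (9) and (10), $\|\nabla W(s+1)\|_\infty\le Cm(s+1)$. Since $W$ vanishes on $\partial\Omega$, there is $r=r(K,n)\le\rho$ such that

$$|W(\cdot,s+1)|\le\tfrac12m(s+1)\quad\text{on }\overline\Omega\setminus\Omega_r.$$

Since $\beta_\rho\ge\beta_r$, Lemma 4(ii) applies with $y=\xi$ and $\kappa=m(s)$. Together with (9), it gives

$$|W(\cdot,s+1)|\le e^{nK}m(s)\le CD(\cdot,s+1)\quad\text{on }\Omega_r.$$

Let $\widetilde W$ be the solution whose value at time $s+1$ is $W(\cdot,s+1)$ truncated at the levels $\pm\frac12m(s+1)$. This datum is continuous and antisymmetric, so $\widetilde W$ is antisymmetric by uniqueness. By the definition of $N$,

$$\|\widetilde W(t)\|_\infty\le\tfrac12N(s+1).$$

At time $s+1$, the difference $W-\widetilde W$ vanishes on $\overline\Omega\setminus\Omega_r$, and $|W-\widetilde W|\le|W|\le CD$ on $\Omega_r$. By the maximum principle, $|W-\widetilde W|\le CD$ on $\overline\Omega$ at time $t$. Now (11) gives (12). ∎

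## 4. Proof of Proposition 2

In Steps 1–3, we assume that $a$ and $b$ are as in Section 3 and that $v$ is smooth. Put $\varepsilon=\|Q_nv(0)\|_\infty$.

**Step 1: nodal values at the same time.** We claim that every such solution satisfies

$$\|v(t)\|_\infty\le C|\psi v(t)|+Ce^{-\gamma t}\|Q_nv(0)\|_\infty. \tag{13}$$

Write $v=e+\varepsilon q$, where $e\in\operatorname{span}(e_1,\dots,e_n)$ and $q$ solves (3) with $\|q(0)\|_\infty\le1$. Fix $x\in\mathbb T$. Let $X$ be the $(n+1)\times(n+1)$ matrix whose columns are the values of $e_1,\dots,e_n,q$ at the points $\xi_1,\dots,\xi_n,x$ at time $t$.

Up to sign, each cofactor of $X$ is a value at time $t$ of an antisymmetric solution $W$ with $\|W(0)\|_\infty\le C$. By Lemma 5, each cofactor has absolute value at most $Cm(t)$. Therefore

$$|\det X|^n=|\det\operatorname{adj}X|\le Cm(t)^{n+1}.$$

Replacing $q$ by $v$ in the last column changes the determinant to $\varepsilon\det X$. Expand along that column. The cofactor of $v(x,t)$ is $D(\xi,t)\ge m(t)$, so

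$$m(t)|v(x,t)|\le Cm(t)|\psi v(t)|+C\varepsilon\, m(t)^{1+1/n}.$$

By (10) and Lemma 3, $m(t)^{1/n}\le Ce^{-\gamma t}$. Dividing by $m(t)$ proves (13).

**Step 2: nodal values at a later time.** Fix $t\le T$. Since $D(\xi,t)>0$, the span of $e_1,\dots,e_n$ has a basis $\ell_1,\dots,\ell_n$ with $\ell_j(\xi_i,t)=\delta_{ij}$. Consider the solution

$$z=v-\sum_{j=1}^nv(\xi_j,t)\,\ell_j.$$

We have $Q_n\ell_j(0)=0$, $\psi z(t)=0$ and $Q_nz(0)=Q_nv(0)$. So (13) gives

$$\|\ell_j(t)\|_\infty\le C,\qquad\|z(t)\|_\infty\le C\varepsilon e^{-\gamma t}. \tag{14}$$

Let $Y$ be the matrix $(\ell_j(\xi_i,T))_{i,j=1}^n$. Since $[\ell_1,\dots,\ell_n]=D/D(\xi,t)$, estimates (10) and (11) give

$$\det Y=\frac{D(\xi,T)}{D(\xi,t)}\ge c\,\frac{m(T)}{m(t)}\ge ce^{-\Lambda(T-t)}. \tag{15}$$

Evaluating the definition of $z$ at the nodes at time $T$, we obtain

$$\psi v(t)=Y^{-1}\psi v(T)-Y^{-1}\psi z(T).$$

By (14) and (9), the entries of $Y$ are bounded by $Ce^{C(T-t)}$. With (15), this gives $\|Y^{-1}\|\le Ce^{C(T-t)}$, which bounds the first term.

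For the second term, let $W_j$ be $[\ell_1,\dots,\ell_n]$ with $\ell_j$ replaced by $z$. By Cramer's rule, Lemma 5, (15) and (14),

$$\big|(Y^{-1}\psi z(T))_j\big|=\frac{|W_j(\xi,T)|}{\det Y}\le C\|W_j(t)\|_\infty\le C\varepsilon e^{-\gamma t}.$$

Inserting the resulting bound for $|\psi v(t)|$ into (13) gives

$$\|v(t)\|_\infty\le Ce^{C(T-t)}|\psi v(T)|+C\varepsilon e^{-\gamma t},\qquad 0\le t\le T. \tag{16}$$

**Step 3: the $H^1$ norm.** Suppose that $w$ is a strong solution of (3) with an added forcing term $f$. Multiplying by $w-w_{xx}$ and using Young's inequality gives

$$\frac d{dt}\|w\|_{H^1}^2\le C\|w\|_{H^1}^2+\|f\|_{L^2}^2. \tag{17}$$

For $t\le1$, use (17) with $f=0$ and the bound $\|P_nv(0)\|_{H^1}\le C\|v(0)\|_{L^2}$ to get

$$\|v(t)\|_{H^1}\le C\|v(0)\|_\infty+C\|Q_nv(0)\|_{H^1}.$$

For $t\ge1$, estimate (9) gives $\|v(t)\|_{H^1}\le C\|v(t-1)\|_\infty$. Apply (16) at time $0$ in the first case and at time $t-1$ in the second. Since $\varepsilon\le C\|Q_nv(0)\|_{H^1}$, we obtain (4).

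**Step 4: bounded measurable coefficients.** In the general case, extend $a$ and $b$ by zero outside $[0,T]$ and mollify them. This gives smooth $a_k,b_k$ that obey the bound in (3) and converge to $a,b$ almost everywhere. Let $v_k$ be the corresponding solutions, with smooth data $v_k(0)\to v(0)$ in $H^1$.

The difference $v_k-v$ solves the equation with coefficients $a_k,b_k$ and forcing $(a_k-a)v_x+(b_k-b)v$. This forcing tends to zero in $L^2(\mathbb T\times(0,T))$ by dominated convergence. By (17), $v_k\to v$ in $C([0,T];H^1)$. Each $v_k$ satisfies (4) with the same constants, so $v$ does too. ∎

This completes the proof of Theorem 1.
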